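# A calculus proof of the sharp neo-classical inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short real-variable proof of the neo-classical inequality with the optimal constant, including its equality cases. Passing to a generating function turns the fractional binomial sum into a finite geometric sum. The inequality then follows because one elementary function has nonnegative Taylor coefficients. The proof also gives an explicit lower bound for the gap between the two sides.

## 1. Introduction

For $0\le s\le T$ put $\binom Ts=\frac{\Gamma(T+1)}{\Gamma(s+1)\Gamma(T-s+1)}$. We use the convention $0^0=1$.

**Theorem (Hara and Hino [4, Theorem 1.2 and §1]).** *Let $0<\alpha\le1$, let $n\ge1$ be an integer, and let $x,y\ge0$. Then*

$$
\alpha\sum_{j=0}^n\binom{\alpha n}{\alpha j}x^{\alpha j}y^{\alpha(n-j)}\le (x+y)^{\alpha n}. \tag{1}
$$

*Equality holds if and only if $\alpha=1$ or $x=y=0$. The factor $\alpha$ in front of the sum cannot be replaced by a larger number independent of $n$.*

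For $n\ge0$, let $R_n(x,y)$ denote the right side of (1) minus the left side.

**Previous work.** Lyons [7] proved (1) with the factor $\alpha^2$, using a parabolic maximum principle, and conjectured the factor $\alpha$. Love [6] proved the conjecture for $\alpha=2^{-k}$. He also obtained the factor $\alpha/2$ in general (see the account in [4]).

Hara and Hino [4] settled the conjecture by computing $R_n$ exactly. They quote a classical formula expressing the binomial coefficients as Fourier integrals of $(1+z)^{\alpha n}$. They then develop fractional Taylor series and sum two such series by integrating around a keyhole contour. Later work [3, 5] builds on their formula. Recently Gerhold [2] proved several companion inequalities by a short log-convexity argument, but noted that he could not obtain (1) in that way. The proof in [4] is the only earlier proof of the full theorem that I know.

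**What is new.** Section 2 is a complete proof of the theorem without complex analysis, Fourier integrals or fractional calculus. For (1) it needs only elementary calculus, the binomial series and Gauss's limit formula for $\Gamma$. One application of Hölder's inequality then gives the stronger bound

$$
R_n(x,y)\ge(1-\alpha)^{n+1}(x+y)^{\alpha n}, \tag{2}
$$

which settles the equality cases and which I have not seen stated before.

Section 3 is not needed for the proof. It recovers the exact remainder formula of [4] from the same computation. It also gives an independent probabilistic argument, apparently new, that explains the factor $\alpha$.

## 2. The proof

For $\alpha=1$, (1) is an equality by the binomial theorem. So let $0<\alpha<1$. By continuity and homogeneity, it suffices to prove (1) and (2) when $x,y>0$ and $x+y=1$.

Throughout this section, $a$ and $b$ are distinct numbers in $[0,1)$, and

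$$
p=1-a,\qquad q=1-b.
$$

**Lemma.** *There are numbers $g_{m,l}\ge0$, depending only on $\alpha,m,l$, such that*

$$
G(p,q):=\frac1{q-p}-\frac{\alpha q^{\alpha-1}}{q^\alpha-p^\alpha}=\sum_{m,l\ge0}g_{m,l}\,a^mb^l .
$$

*Proof.* The two fractions are the values at $\beta=1$ and $\beta=\alpha$ of $\dfrac{\beta}{q(1-\rho)}$, where $\rho=(p/q)^\beta$. We have

$$
\frac{d}{d\beta}\,\frac{\beta}{1-\rho}=\frac{1-\rho+\rho\log\rho}{(1-\rho)^2}=\int_0^1\frac{t\,dt}{t+(1-t)\rho}.
$$

Hence

$$
G(p,q)=\int_\alpha^1\!\!\int_0^1\frac{t\,q^{\beta-1}}{tq^\beta+(1-t)p^\beta}\,dt\,d\beta
=\int_\alpha^1\!\!\int_0^1 t\,q^{\beta-1}\sum_{r\ge0}Z^r\,dt\,d\beta,
$$

where $Z=t(1-q^\beta)+(1-t)(1-p^\beta)\in[0,1)$. Since $0<\beta\le1$, the binomial series of $q^{\beta-1}$, $1-q^\beta$ and $1-p^\beta$ in the variables $a,b$ have nonnegative coefficients. The same is therefore true of the integrand. As all terms are nonnegative, we may integrate term by term. ∎

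### The inequality

For real $s\ge0$ and integers $k\ge0$, define the discrete power $[k]_s=\Gamma(k+s+1)/k!$. The binomial series and Gauss's limit formula say, respectively, that

$$
\sum_{k\ge0}[k]_s\,a^k=\Gamma(s+1)\,p^{-s-1},\qquad \lim_{k\to\infty}\frac{[k]_s}{k^s}=1. \tag{3}
$$

Let $n\ge0$ and $T=\alpha n$. The discrete analogue of $R_n$ is

$$
D_n(k,l)=[k+l+1]_T-\alpha\sum_{j=0}^n\binom{T}{\alpha j}[k]_{\alpha j}\,[l]_{T-\alpha j}.
$$

By the limit in (3),

$$
R_n(x,y)=\lim_{N\to\infty}N^{-\alpha n}D_n(\lfloor Nx\rfloor,\lfloor Ny\rfloor). \tag{4}
$$

We compute the generating function of $D_n$, using the series in (3) and the identity $\sum_{k+l+1=m}a^kb^l=(a^m-b^m)/(q-p)$. The gamma factors cancel and leave a geometric sum:

$$
\begin{aligned}
\frac1{\Gamma(T+1)}\sum_{k,l\ge0}D_n(k,l)\,a^kb^l
&=\frac{p^{-T-1}-q^{-T-1}}{q-p}-\alpha\sum_{j=0}^n p^{-\alpha j-1}q^{\alpha j-T-1}\\
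&=\frac{p^{-T-1}-q^{-T-1}}{q-p}-\alpha\,\frac{p^{-T-1}q^{\alpha-1}-q^{-T-1}p^{\alpha-1}}{q^\alpha-p^\alpha}\\
&=p^{-T-1}G(p,q)+q^{-T-1}G(q,p).
\end{aligned} \tag{5}
$$

All the series converge absolutely. Comparing coefficients by means of (3) and the Lemma gives

$$
D_n(k,l)=\sum_{m=0}^k g_{m,l}\,[k-m]_{\alpha n}+\sum_{m=0}^l g_{m,k}\,[l-m]_{\alpha n}\ \ge\ 0. \tag{6}
$$

By (4), $R_n(x,y)\ge0$. This proves (1).

### The equality cases

Fix $k,l$. Since $[m]_s=\frac1{m!}\int_0^\infty z^{s+m}e^{-z}\,dz$, formula (6) has the form

$$
D_n(k,l)=\int_0^\infty z^{\alpha n}w(z)\,dz\qquad(n\ge0),
$$

where $w\ge0$ does not depend on $n$. For $n\ge1$, Hölder's inequality gives $D_1^{\,n}\le D_0^{\,n-1}D_n$. By definition $D_0=1-\alpha$, so (4) yields

$$
R_1(x,y)^n\le(1-\alpha)^{n-1}R_n(x,y).
$$

The tangent-line bound $z^\alpha\le1-\alpha+\alpha z$ and the normalisation $x+y=1$ give

$$
R_1(x,y)=1-\alpha(x^\alpha+y^\alpha)\ge1-\alpha(2-\alpha)=(1-\alpha)^2.
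$$

Thus $R_n(x,y)\ge(1-\alpha)^{n+1}$, which is (2). It follows that (1) is strict unless $\alpha=1$ or $x=y=0$. In those two cases equality is clear.

### Optimality

Suppose that (1) holds for all $n$ with a factor $c$ in front of the sum. Put $y=1-x$ and integrate over $0\le x\le1$. By Euler's beta integral, each of the $n+1$ summands has integral $1/(\alpha n+1)$. Hence $c\le(\alpha n+1)/(n+1)$, and letting $n\to\infty$ gives $c\le\alpha$. The theorem is proved. ∎

**Related ideas.** The passage from $R_n$ to $D_n$ and back is modelled on Post–Widder inversion of the Laplace transform [9], which for powers reduces to Gauss's formula. The expansion in powers of $Z$ is a standard way of showing that the reciprocal of a Bernstein function is completely monotone.

The function $G(1,\cdot)$ is the Laplace transform of $e^x-\alpha E_\alpha(x^\alpha)$, where $E_\alpha$ is the Mittag-Leffler function. This difference is known to be completely monotone (see Simon [8] and [3, §2]), and the Lemma could also be deduced from that fact. The proof above uses none of these results.

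## 3. Two complements

### 3.1. The exact remainder

Section 2 needed only the signs of the coefficients of $G$. Applying Cauchy's formula to $G$ recovers the identity of Hara and Hino in its full range.

**Proposition ([4, Theorem 1.3]).** *Let $0<\alpha<2$, $n\ge1$, $T=\alpha n$ and $x,y>0$. Write $z_+=\max(z,0)$. Then*

$$
R_n(x,y)=\int_0^\infty\big\{(x-ty)_+^T+(y-tx)_+^T\big\}\,\kappa(t)\,dt,
\qquad
\kappa(t)=\frac{\alpha\sin\alpha\pi}{\pi}\,\frac{t^{\alpha-1}}{|t^\alpha-e^{-i\alpha\pi}|^2}.
$$

The form printed in [4] follows by taking $(x,y)=(\lambda,1)$ and substituting $t=\lambda u$ in the first term and $t=u/\lambda$ in the second.

*Proof.* Since $\alpha<2$, the only solution of $q^\alpha=1$ with $|\arg q|\le\pi$ is $q=1$, and there the two poles in $G(1,q)$ cancel. So $h(q)=G(1,q)$ is holomorphic off $(-\infty,0]$. It is $o(1/|q|)$ at $0$ and $O(1/|q|)$ at infinity. Its boundary values satisfy $h(-t-i0)-h(-t+i0)=2\pi i\,\kappa(t)$. Cauchy's formula on the slit plane, followed by homogeneity, gives

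$$
G(p,q)=\int_0^\infty\frac{\kappa(t)\,dt}{q+tp}\qquad(p,q>0).
$$

Now apply the Laplace transform $f\mapsto\int_0^\infty\!\int_0^\infty e^{-px-qy}f(x,y)\,dx\,dy$. The transform of $R_n/\Gamma(T+1)$ is the right side of the first line of (5), and the algebra in (5) is valid for all distinct $p,q>0$. The transform of $(x-ty)_+^T/\Gamma(T+1)$ is $p^{-T-1}/(q+tp)$. Since $\kappa$ is integrable, the two sides of the asserted identity have the same transform. Both are continuous and of polynomial growth, so they are equal. ∎

### 3.2. The factor α as a probability

Granted the existence of stable laws, (1) can also be obtained by averaging the ordinary binomial theorem.

For $s\ge0$, put $u_s(z)=z^s/\Gamma(s+1)$ if $z>0$, and $u_s(z)=0$ if $z\le0$. For fixed $n\ge1$ and $x,y>0$, inequality (1) with parameter $\gamma$ reads

$$
\gamma\sum_{j=0}^n u_{\gamma j}(x)\,u_{\gamma(n-j)}(y)\le u_{\gamma n}(x+y). \tag{7}
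$$

This inequality is trivial when $x\le0$ or $y\le0$.

Fix $\frac12<\beta<1$. For each $t>0$ there is a real random variable $X_t$ such that $\mathbb E\,e^{\lambda X_t}=\exp(t\lambda^{1/\beta})$ for $\operatorname{Re}\lambda\ge0$. Its law is the spectrally negative stable law of index $1/\beta$ [1, Chapters VII–VIII]. It satisfies the classical moment formula (see [10])

$$
\mathbb E\,u_s(X_t)=\beta\,u_{\beta s}(t)\qquad(s\ge0). \tag{8}
$$

Here is a proof of (8). For $s>0$, Fourier inversion gives $u_s(z)=\frac1{2\pi i}\int_L e^{\lambda z}\lambda^{-s-1}d\lambda$ for all real $z$, where $L=1+i\mathbb R$. By Fubini's theorem and the substitution $\zeta=\lambda^{1/\beta}$,

$$
\mathbb E\,u_s(X_t)=\frac1{2\pi i}\int_L e^{t\lambda^{1/\beta}}\lambda^{-s-1}d\lambda=\frac{\beta}{2\pi i}\int_{L^{1/\beta}}e^{t\zeta}\zeta^{-\beta s-1}d\zeta .
$$

The curve $L^{1/\beta}$ avoids $(-\infty,0]$ because $\beta>\frac12$. It lies in $\operatorname{Re}\zeta\le1$ because $|e^{t\zeta}|\le\mathbb E\,e^{X_t}=e^t$. In that half-plane the integrand is $O(|\zeta|^{-\beta s-1})$, so the curve can be moved back to $L$. This gives (8) for $s>0$. Dominated convergence gives the case $s=0$, which says that $\mathbb P(X_t>0)=\beta$.

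Suppose that (7) holds for some $\gamma$ and all real arguments. Given $x,y>0$, take independent $X$ and $Y$ distributed as $X_x$ and $X_y$. Then $X+Y$ is distributed as $X_{x+y}$. Substitute $X,Y$ into (7) and take expectations. By (8),

$$
\gamma\beta^2\sum_{j=0}^n u_{\beta\gamma j}(x)\,u_{\beta\gamma(n-j)}(y)<\beta\,u_{\beta\gamma n}(x+y).
$$

The inequality is strict because, on the event $\{Y\le0<X+Y\}$, the left side of (7) vanishes and the right side does not. This event has positive probability: $\mathbb P(Y\le0)=1-\beta$, and $X$ is unbounded above since $\log\mathbb E\,e^{\lambda X}$ grows superlinearly.

Dividing by $\beta$ gives (7) with parameter $\beta\gamma$, strictly for $x,y>0$. Given $0<\alpha<1$, choose an integer $m\ge1$ with $\beta=\alpha^{1/m}>\frac12$. Starting from the binomial theorem, which is the case $\gamma=1$, we reach $\gamma=\alpha$ in $m$ steps. The factor $\alpha=\beta^m$ is thus the probability that $m$ independent stable variables are all positive.
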